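\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbf A}
\newcommand{\T}{\mathbf T}
\newcommand{\Q}{\mathbf Q}
\newcommand{\bb}{\mathbf b}
\newcommand{\uu}{\mathbf u}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\lan}{\mathsf{lan}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\dd}{\,\mathrm d}

\title{Sharp error bounds for the Lanczos approximation of matrix functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lanczos approximation (Lanczos-FA) to $f(\A)\bb$ for Hermitian $\A$. Chen, Greenbaum, Musco, and Musco bounded its error by a contour integral times the error for a linear system. We find the best constant in that bound, and then replace the linear system error by the smallest error attainable in the Krylov subspace. For real analytic $f$, Lanczos-FA is within a constant factor of optimal at step $k$, for all spectra in a given interval, if and only if $f^{(k)}$ does not change sign there. We determine the worst-case factor exactly, for every $k$, for the exponential and for inverse powers. It is at most $\sqrt{1+0.408\,t(\lambda_{\max}-\lambda_{\min})}$ for $e^{-t\A}\bb$ and at most $\sqrt{1+0.408\,q(\kappa-1)}$ for $\A^{-q}\bb$, $q\ge1$, where $\kappa$ is the condition number. The case $q=1$ is the recent sharp bound for Stieltjes functions. For the sign function, the $k$-th iterate can be exponentially far from optimal, but the best of the first $k$ iterates is always within a factor $O(k^2\kappa^2)$.
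\end{abstract}

\section{Introduction}

Many computations require the vector $f(\A)\bb$, where $\A$ is a large Hermitian matrix. The exponential arises in time integration, inverse powers in fractional diffusion and Gaussian sampling, and the sign function in lattice quantum chromodynamics. The standard tool is the Lanczos algorithm. After $k$ steps it returns an orthonormal basis $\Q_k=[\mathbf q_1,\dots,\mathbf q_k]$ of $\{p(\A)\bb:\deg p<k\}$ and a real symmetric tridiagonal matrix $\T_k$, with off-diagonal entries $\beta_1,\dots,\beta_{k-1}$, such that
\[
\A\Q_k=\Q_k\T_k+\beta_k\mathbf q_{k+1}\mathbf e_k^{\mathsf T}.
\]

\begin{definition}
For $k\ge1$, the Lanczos-FA iterate is $\lan_k(f):=\Q_kf(\T_k)\Q_k^{\mathsf H}\bb$. Its error and the optimal error are
\[
L_k(f):=\|f(\A)\bb-\lan_k(f)\|,\qquad
E_k(f):=\min_{\deg p<k}\|f(\A)\bb-p(\A)\bb\|.
\]
\end{definition}

We work in exact arithmetic and in the 2-norm, with $\|\bb\|=1$. We assume $\beta_1,\dots,\beta_k>0$, since otherwise Lanczos-FA is exact by step $k$. The spectrum of a matrix is written $\Lambda(\cdot)$, and $I=[\ell,u]$ is an interval with $\ell<u$.

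\subsection{Contour integral error bounds for Lanczos-FA}

Let $h_w(x)=1/(x-w)$ and $\err_k(w)=h_w(\A)\bb-\lan_k(h_w)$. Suppose $S_0\subset\mathbb R$ contains $\Lambda(\A)$ and $S_i\subset\mathbb R$ contains the $i$-th eigenvalue of $\T_k$. The main theorem of Chen, Greenbaum, Musco, and Musco \cite[Theorem 2.6]{CGMM} states that, for $f$ analytic on and inside a contour $\Gamma$ enclosing these eigenvalues,
\begin{equation}\label{eq:old}
L_k(f)\le\Bigg(\frac1{2\pi}\oint_\Gamma|f(z)|\prod_{i=0}^k\sup_{x\in S_i}\Big|\frac{x-w}{x-z}\Big|\,|\mathrm dz|\Bigg)\|\err_k(w)\|.
\end{equation}

This bound can lose in two places. The constant depends heavily on the contour, and $\|\err_k(w)\|$ measures the difficulty of approximating $h_w$ rather than $f$. Since $L_k(f)\ge E_k(f)$, the strongest kind of bound is a multiple of $E_k(f)$.

\begin{definition}
$C_k(f,I)$ is the least $C\ge1$ such that $L_k(f)\le C\,E_k(f)$ for all $(\A,\bb)$, of any dimension, with $\Lambda(\A)\subset I$. It is $\infty$ if there is no such $C$.
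\end{definition}

The best known bound of this kind is due to Chen and Persson \cite{CP}: if $\ell>0$ and $f(x)$ or $f(x)/x$ is a Stieltjes function, then
\begin{equation}\label{eq:CP}
C_k(f,I)\le\tfrac12\big(\kappa^{1/2}+\kappa^{-1/2}\big),\qquad\kappa=u/\ell.
\end{equation}
This does not cover $e^{-tx}$, the powers $x^{-q}$ with $q>1$, or the sign function.

\subsection{Our approach and roadmap}

We use divided differences in place of contour integrals. In Section~\ref{sec:dd} this gives the best constant in \eqref{eq:old}. It also shows that, for every $f$, the constant $C_k(f,I)$ is determined by matrices with $k+1$ eigenvalues. In Section~\ref{sec:apply} we use this reduction to decide when $C_k(f,I)$ is finite, and to prove our main result, Theorem~\ref{thm:main}. That theorem evaluates $C_k$ for the exponential and for inverse powers, and shows that they are the worst cases in large classes of functions. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:step} treats the step and sign functions.

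\section{Lanczos-FA error and divided differences}\label{sec:dd}

Let $\mu$ be the spectral measure of $(\A,\bb)$, so that $\|g(\A)\bb\|^2=\|g\|_\mu^2:=\int|g|^2\dd\mu$. Its orthonormal polynomials $p_0,\dots,p_k$ satisfy $\mathbf q_{j+1}=p_j(\A)\bb$, and the zeros of $p_j$ are the eigenvalues of $\T_j$ \cite{GM}. Let $\bt=(\theta_1<\dots<\theta_k)$ be the eigenvalues of $\T_k$ and put $\chi(x)=\prod_i(x-\theta_i)$. Lanczos-FA applies to $\bb$ the polynomial interpolating $f$ at $\bt$ \cite{Saad}. As in \cite{EE}, it follows that
\begin{equation}\label{eq:e}
f(\A)\bb-\lan_k(f)=e(\A)\bb,\qquad e(x)=\chi(x)f[\bt,x],\qquad e(\theta_i)=0,
\end{equation}
where brackets denote divided differences. We use their standard properties \cite{dB}, including the Hermite--Genocchi formula
\begin{equation}\label{eq:HG}
f[x_0,\dots,x_n]=\frac1{n!}\,\mathbb E\,f^{(n)}(\xi_0x_0+\dots+\xi_nx_n),\qquad f\in C^n(I),
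\end{equation}
in which $(\xi_0,\dots,\xi_n)$ is uniform on the probability simplex. The next lemma belongs to the classical theory of Chebyshev systems \cite{KS}.

\begin{lemma}\label{lem:mono}
Let $\varphi,\psi\in C^n(I)$ be real, with $n\ge1$ and $\psi^{(n)}$ nowhere zero. Put $r=\varphi^{(n)}/\psi^{(n)}$ and $G(x_0,\dots,x_n)=\varphi[x_0,\dots,x_n]/\psi[x_0,\dots,x_n]$.
\begin{enumerate}
\item[(i)] Every value of $G$ on $I^{n+1}$ is a value of $r$ on $I$.
\item[(ii)] If $r$ is nondecreasing, then $G$ is nondecreasing in each argument.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G=c$ at some nodes, the divided difference of $\varphi-c\psi$ vanishes there. By \eqref{eq:HG}, $r-c$ has a zero. This proves (i).

For (ii) we may assume $r$ is strictly increasing: add $\delta\varphi_1$ to $\varphi$, where $\varphi_1^{(n)}=x\psi^{(n)}$, and let $\delta\downarrow0$. Suppose $G(X,x)=G(X,y)=c$ for an $n$-tuple $X$ and some $x<y$. Then $\varphi-c\psi$ minus its Hermite interpolant at $X$ vanishes at $X,x,y$. These are $n+2$ zeros, counted with multiplicity, and they are not all equal. Applying Rolle's theorem $n$ times gives two distinct zeros of $r-c$, which is impossible. Hence $G(X,y)-G(X,x)$ has one strict sign on the connected set $\{(X,x,y):x<y\}$. The function $G$ is symmetric, and moving its arguments one at a time from $\ell$ to $u$ changes it by $r(u)-r(\ell)>0$. So the sign is positive.
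\end{proof}

\subsection{Bound in terms of linear system error}

\begin{theorem}\label{thm:lin}
Let $f$ be $C^k$ near $S_0\cup\dots\cup S_k$ and let $w\notin\Lambda(\A)\cup\Lambda(\T_k)$. Then
\begin{equation}\label{eq:lin}
L_k(f)\le\sup_{x_i\in S_i}\Big(|f[x_0,\dots,x_k]|\prod_{i=0}^k|x_i-w|\Big)\,\|\err_k(w)\|.
\end{equation}
If $\Lambda(\A)\subset I$, $f\in C^k(I)$ is real, and $w\in\mathbb R\setminus I$, then
\begin{equation}\label{eq:two}
\min_{x\in I}\frac{|f^{(k)}(x)|\,|x-w|^{k+1}}{k!}\le\frac{L_k(f)}{\|\err_k(w)\|}\le\max_{x\in I}\frac{|f^{(k)}(x)|\,|x-w|^{k+1}}{k!}.
\end{equation}
Both constants in \eqref{eq:two} are best possible for every $f$, $k$, $w$, and $I$.
\end{theorem}

Since $f[x_0,\dots,x_k]=\frac1{2\pi i}\oint_\Gamma f(z)\prod_j(z-x_j)^{-1}\dd z$, the constant in \eqref{eq:lin} is at most the one in \eqref{eq:old} for every admissible contour enclosing the sets $S_i$.

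\begin{proof}
We have $h_w[x_0,\dots,x_k]=(-1)^k\prod_i(x_i-w)^{-1}$. Applying \eqref{eq:e} to $f$ and to $h_w$ gives
\[
f(\A)\bb-\lan_k(f)=G(\A)\,\err_k(w),\qquad G(x)=f[\bt,x]/h_w[\bt,x].
\]
This proves \eqref{eq:lin}, and Lemma~\ref{lem:mono}(i) gives \eqref{eq:two}. For sharpness, place $\Lambda(\A)$ in a shrinking subinterval containing a maximizer or a minimizer, and apply \eqref{eq:two} on that subinterval.
\end{proof}

\subsection{Bound in terms of optimal error}

The following lemma is an extreme ray argument of Carath\'eodory type.

\begin{lemma}\label{lem:split}
Let $m$ be a finitely supported nonnegative measure and $\pi$ a real function with
\begin{equation}\label{eq:orth}
\int\pi p\dd m=0\qquad\text{whenever }\deg p<k.
\end{equation}
Then $m$ is a finite sum of nonnegative measures $m_0,m_1,\dots$, where $m_0$ is carried by the zeros of $\pi$, and each $m_r$ with $r\ge1$ satisfies \eqref{eq:orth} and has exactly $k+1$ atoms, none a zero of $\pi$.
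\end{lemma}

\begin{proof}
Let $m_0$ be the restriction of $m$ to the zeros of $\pi$, and suppose $m\ne m_0$. Among the nonzero nonnegative solutions of \eqref{eq:orth} carried by the support of $m-m_0$, take $m'$ with the fewest atoms. Vandermonde matrices are invertible, so $m'$ has at least $k+1$ atoms. If it had more, the $k$ equations \eqref{eq:orth} would have a signed solution on its support that is not proportional to $m'$. Adding a suitable multiple to $m'$ would remove an atom and preserve nonnegativity, contrary to minimality. Now subtract from $m-m_0$ the largest multiple of $m'$ that leaves it nonnegative. This removes an atom, and we repeat.
\end{proof}

Call $(\bl,\bt)$ \emph{interlacing} if $\lambda_0<\theta_1<\lambda_1<\dots<\theta_k<\lambda_k$. For such a pair, put $\chi(x)=\prod_i(x-\theta_i)$, $\omega(x)=\prod_j(x-\lambda_j)$, and $\nu_j=\chi(\lambda_j)/\omega'(\lambda_j)>0$. Since $g[\bl]=\sum_jg(\lambda_j)/\omega'(\lambda_j)$ for every $g$,
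\begin{equation}\label{eq:mean}
\sum_j\nu_j=\chi[\bl]=1,\qquad\sum_j\nu_jf[\bt,\lambda_j]=e[\bl]=f[\bl].
\end{equation}

\begin{theorem}\label{thm:red}
Let $f:I\to\mathbb C$ be any function and let $1\le C<\infty$. Then $C_k(f,I)\le C$ if and only if every interlacing pair in $I$ satisfies
\begin{equation}\label{eq:red}
\sum_{j=0}^k\nu_j\,|f[\bt,\lambda_j]|^2\le C^2\,|f[\bl]|^2.
\end{equation}
\end{theorem}

By \eqref{eq:mean}, this condition compares the second moment of $f[\bt,\cdot]$ under the weights $\nu_j$ with the square of its mean.

\begin{proof}
Assume \eqref{eq:red}, and split $\mu$ by Lemma~\ref{lem:split} with $\pi=\chi$. Let $m_r$, $r\ge1$, have atoms $\lambda_0<\dots<\lambda_k$. The functional $g\mapsto\int\chi g\dd m_r$ annihilates polynomials of degree less than $k$, so it equals $c\,g[\bl]$ for some constant $c$. Taking $g=\chi$ gives $c=\|\chi\|_{m_r}^2>0$. Thus
\begin{equation}\label{eq:weights}
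m_r(\{\lambda_j\})=\frac{c}{\chi(\lambda_j)\,\omega'(\lambda_j)}.
\end{equation}
These masses are positive, so $\chi(\lambda_j)$ alternates in sign and $(\bl,\bt)$ is interlacing. Moreover,
\begin{equation}\label{eq:exact}
\|e\|_{m_r}^2=c\sum_j\nu_j|f[\bt,\lambda_j]|^2,\qquad
\min_{\deg p<k}\|f-p\|_{m_r}^2=c\,|f[\bl]|^2.
\end{equation}
The second identity holds because $\chi$ spans the orthogonal complement in $L^2(m_r)$ of the polynomials of degree less than $k$. Hence $\|e\|_{m_r}^2\le C^2\|f-p\|_{m_r}^2$ for every such polynomial $p$. The same inequality holds for $m_0$, on which $e$ vanishes. Summing over $r$ gives $L_k(f)\le C\,E_k(f)$.

Conversely, given an interlacing pair, take $\A=\operatorname{diag}(\bl)$ and choose $\bb$ so that $\mu$ has the masses \eqref{eq:weights}, with $c$ a normalizing constant. Then $\chi$ is the $k$-th monic orthogonal polynomial of $\mu$, and the quantities in \eqref{eq:exact} are $L_k(f)^2$ and $E_k(f)^2$.
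\end{proof}

\subsection{Comparison with previous work}

The closest work is \cite{CP}, which improved Schweitzer's factor $1+\kappa^2$ for Stieltjes functions \cite{Sch} to \eqref{eq:CP}. It also treats $\A^\alpha$-norms, which we do not consider. Its proof factors the error as in \eqref{eq:e} and bounds the ratio of the extreme values of $f[\bt,\cdot]$. For the exponential that ratio is too large: with $f=e^{-x}$, $I=[0,\tau]$, $k=1$, and $\theta_1\to\tau$, it tends to $(e^\tau-1)/\tau$. The lower bound in \cite{CP}, following Greenbaum \cite{Gr}, uses instances with $k+1$ eigenvalues and formulas equivalent to \eqref{eq:weights} and \eqref{eq:exact}. We use the fact that such instances also control the upper bound, together with the constraint that interlacing places on the weights $\nu_j$.

Amsel, Chen, Greenbaum, Musco, and Musco \cite{ACGMM} treat rational functions with real poles. For integer $q\le k$ their bound reads $L_k(x^{-q})\le q\kappa^qE_{k-q+1}(x^{-q})$. Their experiments, with one isolated eigenvalue and one tight cluster, suggest that $L_k/E_k$ can grow like $\sqrt{q\kappa}$. We show that this is the true order and that spectra of this shape are extremal.

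For the exponential, Druskin, Greenbaum, and Knizhnerman \cite{DGK} proved a bound which, as stated in \cite{Sch}, is $L_k(e^{-tx})\le3t^2\|\A\|^2\max_{0\le s\le t}E_{k-2}(e^{-sx})$. We remove the maximum over $s$ and the shift in $k$, and lower the exponent of $t\|\A\|$ from $2$ to the optimal $1/2$.

For the sign function, \cite{CGMM,vdE} give bounds in terms of linear systems. The idea of comparing the best iterate so far with the optimum comes from Chen and Meurant \cite{CM}, who treat $f(x)=1/x$. We know of no earlier guarantee of this kind for the sign function.

\section{Applying the reduction}\label{sec:apply}

\subsection{Functions for which Lanczos-FA is nearly optimal}

\begin{theorem}\label{thm:iff}
Let $f$ be real-valued and analytic on $I$. Then $C_k(f,I)<\infty$ if and only if $f^{(k)}$ does not change sign on $I$. If it changes sign, some instance has $E_k(f)=0<L_k(f)$.
\end{theorem}

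\begin{proof}
Suppose $f^{(k)}$ changes sign. By \eqref{eq:HG}, $f[\bl]$ takes both signs on the connected set of increasing $(k+1)$-tuples, so it vanishes at some $\bl$. There $f$ agrees with a polynomial $p$ of degree less than $k$. Since $f-p$ has finitely many zeros, we can choose an interlacing $\bt$ with $f(\theta_1)\ne p(\theta_1)$. The interpolant of $f$ at $\bt$ is then not $p$, so it differs from $p$ at some $\lambda_j$. The instance \eqref{eq:weights} has $E_k(f)=0<L_k(f)$.

For the converse we may assume $f^{(k)}\ge0$ and $f^{(k)}\not\equiv0$. Write $f^{(k)}=Ph$, where $P\ge0$ is a polynomial and $h>0$ is continuous on $I$. The map $\xi\mapsto P(\sum_j\xi_j\lambda_j)$ is a nonnegative polynomial of degree at most $\deg P$ on the simplex. By equivalence of norms, its maximum is at most its mean times a constant depending only on $k$ and $\deg P$. So \eqref{eq:HG} gives
\[
|f[\bt,\lambda_j]|\le\frac1{k!}\max_{[\lambda_0,\lambda_k]}f^{(k)}\le C\,f[\bl],
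\]
with $C$ independent of the interlacing pair. Now apply Theorem~\ref{thm:red}.
\end{proof}

\subsection{Sharp a priori bounds}

\begin{definition}
A \emph{model function} is $\psi(x)=e^{-tx}$ with $t>0$, or $\psi(x)=(x-w)^{-q}$ with real $q\ge1$ and $w<\ell$. Put $d=-\psi^{(k+1)}/\psi^{(k)}$, so that $d(x)=t$ or $d(x)=(k+q)/(x-w)$. Writing $\uu_k$ for $k$ copies of the node $u$, define $R_k(\psi)\ge1$ by
\begin{equation}\label{eq:R}
R_k(\psi)^2:=1+\sup_{\ell<\theta<u}\frac{u-\theta}{\theta-\ell}\Bigg(1-\frac{\psi[\theta,\uu_k]}{\psi[\ell,\uu_k]}\Bigg)^2.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:W}
Let $\psi$ be a model function. For $\bt\in I^k$ and $x\le y$ in $I$, the quotient $W(\bt;x,y):=\psi[\bt,x]/\psi[\bt,y]$ is nonincreasing in $x$, nondecreasing in $y$, and nondecreasing in each $\theta_i$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:HG}, since $|\psi^{(k)}|$ is decreasing. Next,
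\[
(x\psi)^{(k+1)}/\psi^{(k+1)}=x-(k+1)/d(x)
\]
is affine with slope $1$ or $(q-1)/(k+q)$, and so is nondecreasing. By the Leibniz rule and Lemma~\ref{lem:mono}(ii),
\[
\frac{(x\psi)[\bt,x,y]}{\psi[\bt,x,y]}=y+\frac{\psi[\bt,x]}{\psi[\bt,x,y]}
\]
is nondecreasing in $\theta_i$. The last fraction is negative, so its reciprocal is nonincreasing in $\theta_i$. The same is therefore true of the positive quantity $1/W=1+(y-x)\psi[\bt,x,y]/\psi[\bt,x]$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\psi$ be a model function and $k\ge1$. Let $f\in C^{k+1}(I)$ be real, with $f^{(k)}$ nowhere zero and
\begin{equation}\label{eq:hyp}
-d(x)\le\frac{f^{(k+1)}(x)}{f^{(k)}(x)}\le d(\ell+u-x)\qquad\text{for all }x\in I.
\end{equation}
Then, for every Hermitian $\A$ with $\Lambda(\A)\subset I$ and every $\bb$,
\[
\|f(\A)\bb-\lan_k(f)\|\le R_k(\psi)\min_{\deg p<k}\|f(\A)\bb-p(\A)\bb\|.
\]
The constant is exact for the model function: $C_k(\psi,I)=R_k(\psi)$.
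\end{theorem}

For the exponential model, \eqref{eq:hyp} says that $|f^{(k+1)}|\le t|f^{(k)}|$. The theorem therefore applies, with a suitable $t$, to every real $C^{k+1}$ function whose $k$-th derivative has no zero.

\begin{proof}
Fix an interlacing pair. The numbers $f[\bt,\lambda_j]$ all have one sign. Let $g_j>0$ be their absolute values and put $\bar g=\sum_j\nu_jg_j$. By Theorem~\ref{thm:red} and \eqref{eq:mean}, we must show that $V:=\sum_j\nu_jg_j^2/\bar g^2\le R_k(\psi)^2$.

Let $g_a$ be the largest and $g_b$ the smallest of the $g_j$. If they are equal, then $V=1$. Otherwise we may assume $a<b$, because the reflection $x\mapsto\ell+u-x$ preserves both \eqref{eq:hyp} and $V$. Put $K=g_a/g_b$, and define $s\in(0,1)$ by $\bar g=sg_a+(1-s)g_b$. Since $\bar g\ge\nu_ag_a+(1-\nu_a)g_b$, we have $s\ge\nu_a$.

\emph{Step 1: a bound in terms of $s$ and $K$.}
Averaging $(g_a-g_j)(g_j-g_b)\ge0$, as in the Bhatia--Davis inequality \cite{BD}, gives $\sum_j\nu_jg_j^2\le sg_a^2+(1-s)g_b^2$. Therefore
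\begin{equation}\label{eq:Phi}
V\le\Phi(s,K):=\frac{sK^2+1-s}{(sK+1-s)^2}=1+\frac{1-s}{s}\Big(1-\frac1{sK+1-s}\Big)^2.
\end{equation}
The last form shows that $\Phi$ is nondecreasing in $K\ge1$.

\emph{Step 2: interlacing bounds $K$ in terms of $s$.}
Let $x=\lambda_0$ if $a=0$, and let $x=\theta_1$ if $a\ge1$. In both cases $x\le\min\{\lambda_a,\theta_1\}$ and
\begin{equation}\label{eq:key}
\theta_1-x\le s(\lambda_k-x).
\end{equation}
This is trivial for $a\ge1$. For $a=0$ it follows from $\theta_{i+1}>\lambda_i$, which gives
\[
s\ge\nu_0=\prod_{i=1}^k\frac{\theta_i-\lambda_0}{\lambda_i-\lambda_0}\ge\frac{\theta_1-\lambda_0}{\lambda_k-\lambda_0}.
\]
The left inequality in \eqref{eq:hyp} says that $|f^{(k)}/\psi^{(k)}|$ is nondecreasing. Lemma~\ref{lem:mono}(ii), applied to $\pm f$ and $\psi$, and then Lemma~\ref{lem:W} give
\[
K\le W(\bt;\lambda_a,\lambda_b)\le W(\bt;x,\lambda_k).
\]
Let $\sigma$ be the translation (for the exponential) or the dilation about $w$ (for the power) that sends $x$ to $\ell$. It maps $[x,u]$ into $I$, and applying it to all arguments leaves $W$ unchanged. By \eqref{eq:key}, $\sigma(\theta_1)\le\theta:=\ell+s(u-\ell)$. Lemma~\ref{lem:W} now gives
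\[
K\le W(\sigma(\bt);\ell,\sigma(\lambda_k))\le W((\theta,\uu_{k-1});\ell,u)=\frac{\psi[\ell,\theta,\uu_{k-1}]}{\psi[\theta,\uu_k]}=:K_s.
\]
The identity $F[\ell,u]=sF[\ell,\theta]+(1-s)F[\theta,u]$, applied to $F=\psi[\,\cdot\,,\uu_{k-1}]$, shows that $sK_s+1-s=\psi[\ell,\uu_k]/\psi[\theta,\uu_k]$. Comparing \eqref{eq:Phi} with \eqref{eq:R}, we find $\sup_s\Phi(s,K_s)=R_k(\psi)^2$. Hence $V\le R_k(\psi)^2$.

\emph{Step 3: sharpness.}
Take $f=\psi$ and any $s\in(0,1)$. Set $\lambda_0=\ell$ and $\theta_1=\ell+s(u-\ell)$, and let all other points of the interlacing pair tend to $u$. Then $\nu_0\to s$, $g_0\to|\psi[\ell,\theta_1,\uu_{k-1}]|$, and $g_j\to|\psi[\theta_1,\uu_k]|$ for $j\ge1$. So $V\to\Phi(s,K_s)$, and Theorem~\ref{thm:red} gives $C_k(\psi,I)\ge R_k(\psi)$.
\end{proof}

\subsection{Size of the constants}

Define
\[
\gamma:=\max_{y>0}\frac{(1-e^{-y})^2}{y}=0.4072\ldots,\qquad
\gamma_q:=\max_{y>0}\frac{(1-(1+y)^{-q})^2}{y}.
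\]
For $q\ge1$ we have $q/4\le\gamma_q\le\gamma q$, by taking $y=1/q$ and by using $(1+y)^{-q}\ge e^{-qy}$.

\begin{corollary}\label{cor:size}
Let $t>0$ and $\tau=t(u-\ell)$. For the second bound, let $q\ge1$, $\ell>0$, and $\kappa=u/\ell$. For every $k\ge1$,
\[
C_k(e^{-tx},I)\le\sqrt{1+\gamma\tau},\qquad C_k(x^{-q},I)\le\sqrt{1+\gamma_q(\kappa-1)}.
\]
For fixed $k$ and $q$, the ratio of the two sides tends to $1$ as $\tau\to\infty$ or $\kappa\to\infty$, respectively. If $k>\tau$, then also $C_k(e^{-tx},I)^2\le1+\tau^2/(4(k+1-\tau)^2)$.
\end{corollary}

\begin{proof}
Put $r=\psi[\theta,\uu_k]/\psi[\ell,\uu_k]\le1$. By \eqref{eq:HG}, $\psi[x,\uu_k]$ is a constant multiple of
\[
\int_0^1(1-\xi)^{k-1}\psi^{(k)}(\xi x+(1-\xi)u)\dd\xi.
\]

For the exponential, set $y=t(\theta-\ell)$. The quantity in the supremum in \eqref{eq:R} is $(\tau-y)(1-r)^2/y$. Here $r=\mathbb Ee^{-yZ}$, where $Z$ has density proportional to $(1-\xi)^{k-1}e^{\tau\xi}$ on $[0,1]$. The upper bound follows from $r\ge e^{-y}$. As $\tau\to\infty$, $Z\to1$ in probability, so $r\to e^{-y}$ for each fixed $y$. This gives the asymptotic claim. If $k>\tau$, the density of $Z$ is $(1-\xi)^{k-\tau-1}$ times a decreasing function, so $\mathbb EZ\le1/(k+1-\tau)$. Now use $1-r\le y\,\mathbb EZ$ and $y(\tau-y)\le\tau^2/4$.

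For the power, the substitution $\eta=\xi x/(\xi x+(1-\xi)u)$ shows that $\psi[x,\uu_k]$ is proportional to $x^{-q}J(x/u)$, where
\[
J(z)=\int_0^1(1-\eta)^{k-1}\big(\eta+(1-\eta)z\big)^{q-1}\dd\eta.
\]
The function $J$ is positive, continuous, and nondecreasing on $[0,1]$. With $y=\theta/\ell-1$, we get $r\ge(1+y)^{-q}$, with equality in the limit $\kappa\to\infty$ for fixed $y$. The quantity in the supremum is $(\kappa-1-y)(1-r)^2/y$, and both claims follow.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $I=[\lambda_{\min}(\A),\lambda_{\max}(\A)]$.

\begin{example}[Matrix exponential]
Let $f(x)=\int_0^te^{-sx}\dd\eta(s)$ for a finite nonnegative measure $\eta$. This includes $e^{-tx}$ and the functions $\varphi_j(-tx)$ used in exponential integrators. Then $|f^{(k+1)}|\le t|f^{(k)}|$, so for all $k$,
\[
L_k(f)\le\sqrt{1+\gamma t(u-\ell)}\;E_k(f)\le\sqrt{1+\gamma t(u-\ell)}\min_{\deg p<k}\max_{x\in\Lambda(\A)}|f(x)-p(x)|.
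\]
The right side involves approximation only on the eigenvalues of $\A$, so it reflects clusters and outliers. The matrix need not be definite.
\end{example}

\begin{example}[Generalized Stieltjes functions]
Let $\A$ be positive definite and $f(x)=\int_0^\infty(x+s)^{-q}\dd\eta(s)$, with $\eta\ge0$ and $q\ge1$. Then $0\le-f^{(k+1)}/f^{(k)}\le(k+q)/x$, so
\[
L_k(f)\le\sqrt{1+\gamma q(\kappa-1)}\;E_k(f).
\]
This class contains $\prod_{i=1}^q(x+s_i)^{-1}$ for all $s_i\ge0$, as one sees by applying \eqref{eq:HG} to $s\mapsto1/(x+s)$. For $q=1$, formula \eqref{eq:R} gives
\[
R_k(1/x)^2=1+\max_{\ell\le\theta\le u}\frac{(u-\theta)(\theta-\ell)}{\theta^2}=\frac{(u+\ell)^2}{4u\ell},
\]
which recovers the constant in \eqref{eq:CP}.
\end{example}

\begin{example}[Logarithm and square root]
For positive definite $\A$ and $w=0$, \eqref{eq:two} places $L_k(\log)/\|\err_k(0)\|$ in $[\ell/k,u/k]$. For $f(x)=\sqrt x$, the same ratio lies between $|\binom{1/2}{k}|\ell^{3/2}$ and $|\binom{1/2}{k}|u^{3/2}$. The latter constant was obtained in \cite{CGMM} from a limiting contour, and Theorem~\ref{thm:lin} shows that it is optimal.
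\end{example}

\section{Step and sign functions}\label{sec:step}

Let $H(x)=0$ for $x<0$ and $H(x)=1$ for $x>0$, with any value $H(0)\in[0,1]$. Since $\operatorname{sign}=2H-1$, the results below apply equally to the sign function. After a shift and a scaling, a matrix with no eigenvalue at the jump satisfies
\begin{equation}\label{eq:gap}
\Lambda(\A)\subset[-\kappa,-1]\cup[1,\kappa].
\end{equation}

\begin{theorem}\label{thm:step}
Under \eqref{eq:gap}, for every $\bb$ and every $k\ge1$,
\[
\min_{1\le j\le k}L_j(H)\le3200\,k^2\kappa^2\,E_k(H).
\]
For $k\ge3$ and $\kappa>1$, the suprema over instances satisfying \eqref{eq:gap} obey
\[
\sup\frac{L_k(H)}{E_k(H)}\ge(2^{k-1}-1)\sqrt{\kappa+1},\qquad
\sup\frac{\min_{1\le j\le k}L_j(H)}{E_k(H)}\ge\sqrt{\frac{k(\kappa+1)}2}.
\]
\end{theorem}

Thus a polynomial bound requires the minimum over $j$, and it must grow with both $k$ and $\kappa$. The proof uses two lemmas. Write $H_z$ for the indicator function of $[z,\infty)$.

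\begin{lemma}\label{lem:prob}
Let $z,x_0,\dots,x_n$ be distinct reals, $n\ge1$. Put $a_i=x_i-z$, and let $l_i=\prod_{j\ne i}a_j/(a_j-a_i)$ be the values at $z$ of the Lagrange basis polynomials for $x_0,\dots,x_n$. Let $X=\sum_iY_i/a_i$, where the $Y_i$ are independent standard exponential variables. Let $\rho$ be the right limit at $0$ of the density of $X$. Then
\[
\Pr(X>0)=\sum_{a_i>0}l_i,\qquad
\rho=\sum_{a_i>0}l_ia_i=|H_z[x_0,\dots,x_n]|\prod_i|a_i|\le\min_i|a_i|.
\]
If every positive $a_i$ is at least $1$ and $\frac14\le\Pr(X>0)\le\frac34$, then $\rho\ge1/(70n)$.
\end{lemma}

\begin{proof}
For imaginary $\zeta$, partial fractions give
\[
\mathbb Ee^{\zeta X}=\prod_i\frac{a_i}{a_i-\zeta}=\sum_il_i\frac{a_i}{a_i-\zeta}.
\]
So the density of $X$ at $y>0$ is $\sum_{a_i>0}l_ia_ie^{-a_iy}$. The identities follow, using $H_z[x_0,\dots,x_n]=\sum_{a_i>0}\prod_{j\ne i}(a_i-a_j)^{-1}$. The density of $Y_i/a_i$ is at most $|a_i|$, and convolution preserves this bound.

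The distribution function $F$ of $X$ is log-concave, because convolutions and distribution functions of log-concave densities are log-concave \cite{Pr}. Hence $\log F(y)\le\log F(0)+y\rho/F(0)$ for $y>0$. Under the last hypotheses at most $n$ of the $a_i$ are positive, so $\mathbb E\max(X,0)\le n$. Markov's inequality gives $F(8n)\ge7/8$. Therefore
\[
8n\rho\ge F(0)\log\frac7{8F(0)}\ge\frac34\log\frac76>\frac8{70}.\qedhere
\]
\end{proof}

Suppose $p_j(z)\ne0$. By \eqref{eq:e} and Lemma~\ref{lem:prob}, the interpolation error of $H_z$ at step $j$ is at most $|p_j(x)/p_j(z)|$ in absolute value. At $x=z$ this holds by right continuity. Hence
\begin{equation}\label{eq:res}
L_j(H_z)\le1/|p_j(z)|.
\end{equation}

\begin{lemma}\label{lem:chr}
Let $v\in[-\kappa,0]$, and let $m$ be a finitely supported nonnegative measure on $[-\kappa,v)\cup[1,\kappa]$. Let $p$ be a real polynomial with $\deg p<k$ and $p(v)=1/2$. Then some real polynomial $P$ with $\deg P\le k$ and $P(v)=1$ satisfies $\|P\|_m\le140k\kappa\|H-p\|_m$.
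\end{lemma}

\begin{proof}
Let $P$ minimize $\|P\|_m$ under these constraints. Then $\pi=(x-v)P$ satisfies \eqref{eq:orth}, and we split $m$ by Lemma~\ref{lem:split}. Since $P$ vanishes on the support of $m_0$, it suffices to prove the inequality for each $m_r$ with $r\ge1$.

Let $x_0,\dots,x_k$ be the atoms of $m_r$ and put $N=\|P\|_{m_r}>0$. By \eqref{eq:orth}, $\int Pg\dd m_r=g(v)\int P\dd m_r$ whenever $\deg g\le k$. Taking $g=P$ shows that $\int P\dd m_r=N^2$. In the notation of Lemma~\ref{lem:prob} with $z=v$, it follows that $P(x_i)m_r(\{x_i\})=N^2l_i$. Hence
\[
N^2\big(\Pr(X>0)-\tfrac12\big)=\int P(H-p)\dd m_r,\qquad
N^2\rho=\int(x-v)P(H-p)\dd m_r.
\]
If $|\Pr(X>0)-\frac12|\ge\frac14$, the first identity and Cauchy--Schwarz give $N\le4\|H-p\|_{m_r}$. Otherwise $\rho\ge1/(70k)$. Since $|x-v|\le2\kappa$, the second identity then gives $N\le140k\kappa\|H-p\|_{m_r}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:step}]
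Let $\varepsilon=E_k(H)=\|H-p\|_\mu$, with $p$ real and $\deg p<k$. Replacing $\A$, $H(x)$, $p(x)$ by $-\A$, $1-H(-x)$, $1-p(-x)$ if necessary, we may assume $p(0)\ge1/2$. Let $v$ be the least number in $[-\kappa,0]$ with $p\ge1/2$ on $[v,0]$. Then $\mu([v,1))\le4\varepsilon^2$, and either $v=-\kappa$ or $p(v)=1/2$.

Put $M=2(140k\kappa)^2$ and introduce the Christoffel function
\[
D(x):=\Big(\sum_{j=0}^kp_j(x)^2\Big)^{-1}=\min\{\|P\|_\mu^2:\deg P\le k,\ P(x)=1\}.
\]
Call a set $U$ \emph{negligible} if $\int_UP^2\dd\mu\le(4/M)\|P\|_\mu^2$ for all real $P$ with $\deg P\le k$. In that case $\|P\|_\mu^2\le2\int_{\mathbb R\setminus U}P^2\dd\mu$. Since $P(x)^2\le\|P\|_\mu^2/D(x)$, the set $[y,1)$ is negligible whenever $y\in[v,0]$ and $D\ge M\varepsilon^2$ on $[y,0]$.

\emph{Step 1: the case $D>M\varepsilon^2$ on all of $[v,0]$.}
Here $[v,1)$ is negligible. If $p(v)=1/2$, apply Lemma~\ref{lem:chr} to the restriction of $\mu$ to the complement of $[v,1)$. This gives $D(v)\le M\varepsilon^2$, a contradiction. So $v=-\kappa$, and for nonzero real $P$ with $\deg P<k$,
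\[
\int xP^2\dd\mu\ge\big(1-4(1+\kappa)/M\big)\|P\|_\mu^2>0.
\]
Thus $\T_k$ is positive definite, $\lan_k(H)=\bb$, and $L_k(H)\le2\varepsilon$.

\emph{Step 2: choice of a shift in the remaining case.}
Let $y$ be the largest point of $[v,0]$ with $D(y)\le M\varepsilon^2$. If $y\ge-1/2$, put $z=y$ and $U=(-1,1)$. Otherwise put $z=y+1/(2k)$ and $U=(y,1)$. In both cases $z\in[v,0]$, the set $U$ is negligible, and $[z,1/2]$ has distance at least $1/(2k)$ from $\mathbb R\setminus U$. We claim that
\begin{equation}\label{eq:Dz}
D(z)\le8M\varepsilon^2=(560k\kappa\varepsilon)^2.
\end{equation}
Only the case $y<-1/2$ needs proof. Write the minimizer for $D(y)$ as $P=\prod_{i=1}^k(1-\zeta_i(x-y))$ with $\zeta_i\in\mathbb C$. Form $\tilde P$ by replacing each $\zeta_i$ with $\min\{\operatorname{Re}\zeta_i,1/(1-y)\}$. No factor increases in modulus on $\mathbb R\setminus U$, so $\|\tilde P\|_\mu^2\le2D(y)$. Also $\tilde P(z)\ge(1-1/(2k))^k\ge1/2$. This proves \eqref{eq:Dz}.

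\emph{Step 3: counting zeros.}
Let $0\le j\le k$, and let $\pi\ne0$ be a real polynomial of degree at most $j+1$ that is $\mu$-orthogonal to all polynomials of degree less than $j$. We claim that $\pi$ has at most one zero in $[z,1/2]$, counted with multiplicity. Otherwise $\pi=(x-\alpha)(x-\alpha')P$ with $\alpha,\alpha'\in[z,1/2]$ and $\deg P<j$. The quadratic factor is at least $1/(4k^2)$ outside $U$ and at least $-\kappa^2$ on $U$. This gives the contradiction
\[
0=\int\pi P\dd\mu\ge\Big(\frac{1-4/M}{4k^2}-\frac{4\kappa^2}M\Big)\|P\|_\mu^2>0.
\]
The claim applies to $p_j$. By the reproducing property, it also applies to $(x-z)\sum_{j\le i}p_j(z)p_j(x)$ for each $i\le k$. The sum is positive at $x=z$, and therefore on all of $[z,1/2]$. In particular,
\begin{equation}\label{eq:pos}
\sum_{j=0}^ip_j(z)p_j(1/4)>0\qquad(0\le i\le k).
\end{equation}

\emph{Step 4: choice of an iteration.}
Call $j\in\{0,\dots,k\}$ \emph{good} if $p_j$ has no zero in $[z,0]$. Let $i\le k$ maximize $|p_i(z)|$, so that $p_i(z)^{-2}\le(k+1)D(z)$. We claim that some good $j$ satisfies
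\begin{equation}\label{eq:good}
|p_j(z)|\ge\frac{|p_i(z)|}{4\kappa\sqrt k}.
\end{equation}
This is clear if $i$ is good. Otherwise, by Step 3, $p_i$ has one simple zero in $(z,0]$ and none in $(0,1/2]$. Hence $p_i(z)p_i(1/4)<0$ and $\|(\T_i-\frac14\mathbf I)^{-1}\|\le4$. The three-term recurrence reads
\[
(\T_i-x\mathbf I)\,(p_0(x),\dots,p_{i-1}(x))^{\mathsf T}=-\beta_ip_i(x)\mathbf e_i,
\]
and $\beta_i\le\kappa$. So $\sum_{j<i}|p_j(1/4)|\le4\kappa\sqrt k\,|p_i(1/4)|$. By Step 3 again, every $j$ with $p_j(z)p_j(1/4)>0$ is good. Now \eqref{eq:pos} gives
\[
|p_i(z)p_i(1/4)|\le\sum_{\text{good }j<i}|p_j(z)p_j(1/4)|\le4\kappa\sqrt k\,|p_i(1/4)|\max_{\text{good }j}|p_j(z)|,
\]
which proves \eqref{eq:good}.

By \eqref{eq:Dz} and \eqref{eq:good}, this $j$ satisfies
\[
1/|p_j(z)|\le4\kappa\sqrt{k(k+1)}\cdot560k\kappa\varepsilon\le3168k^2\kappa^2\varepsilon.
\]
If $j\ge1$, then $\lan_j(H)=\lan_j(H_z)$ because $j$ is good. Since $\|H-H_z\|_\mu\le2\varepsilon$, \eqref{eq:res} gives $L_j(H)\le3170k^2\kappa^2\varepsilon$. If $j=0$, then $p_0=1$ and $L_1(H)\le1\le3168k^2\kappa^2\varepsilon$.
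\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:step}]
We work with $f=1-H$, which has the same errors as $H$. Take $\lambda_0=-1$ and $1=\lambda_1<\dots<\lambda_k=\kappa$. Let $\theta_1=\theta\in(-1,0)$ and $\theta_{i+1}=\lambda_i+\delta$ for $1\le i<k$, with $\delta>0$ small. Use the instance \eqref{eq:weights} and put $\mu_0=\mu(\{-1\})$. Since $f[\bl]=1/\omega'(-1)$, \eqref{eq:exact} gives $E_k(f)^2=\nu_0\mu_0$.

As $\delta\to0$, $\mu$ converges to a measure whose atoms are exactly $\lambda_1,\dots,\lambda_{k-1}$. So for small $\delta$ the matrix $\T_{k-1}$ is positive definite, and $L_j(f)=\sqrt{\mu_0}$ for all $j<k$. At step $k$ the interpolant of $f$ is $\prod_{i\ge2}(x-\theta_i)/(\theta-\theta_i)$, and we bound $L_k(f)$ below by the contribution of $x=-1$. Let $\delta\to0$ and then $\lambda_2,\dots,\lambda_{k-1}\to1$. We obtain
\[
\nu_0\to\frac{1+\theta}{1+\kappa},\qquad
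\liminf\frac{L_k(f)}{\sqrt{\mu_0}}\ge\Big(\frac2{1-\theta}\Big)^{k-1}-1.
\]
Letting $\theta\uparrow0$ gives the first lower bound. For $\theta=-1+2/k$, the last expression equals $(k/(k-1))^{k-1}-1\ge1$, which gives the second.
\end{proof}

The upper bound has no analogue for $f(x)=|x|$. If $\A=\operatorname{diag}(-1,1)$ and $\bb$ has two nonzero entries, then $E_1(f)=0<L_1(f)$.

\section{Conclusion and outlook}

Reducing to $k+1$ eigenvalues identifies the real analytic functions for which Lanczos-FA is nearly optimal, and gives the exact worst-case factor for the exponential and for inverse powers. For the sign function our result is not sharp: the worst-case factor for the best iterate lies between constant multiples of $(k\kappa)^{1/2}$ and $(k\kappa)^2$, and we have not determined its order. Other norms and finite precision arithmetic also remain to be studied.

\end{document}
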